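\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\cS{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[On the Linear Strand of Adjoint Line Bundles]
{On the Linear Strand of Adjoint Line Bundles and of Ruled Varieties over a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an ample line bundle on a smooth complex projective
variety $X$ of dimension $n\geq 2$. Mukai's conjecture, now known to
be false, predicted the first steps of the minimal free resolution
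of $K_X+mA$ in terms of $n$ and $m$ alone. We prove that such a
uniform statement does hold at the other end of the linear strand.
If $r=h^0(K_X+mA)-1$ and $m\geq 2n(n+1)$, then $K_{p,1}(X,K_X+mA)=0$
for $p\geq r-n-\frac{1}{n!}(\frac{m}{n}-2n-2)^{n-1}$. No sections of
$A$ are needed, and the exponent $n-1$ is optimal for every $(X,A)$.
On surfaces we obtain the optimal range $p\geq r-m+4$.

Both results come from a comparison between an arbitrary linear
series and a Veronese embedding. We also find the exact length of
the linear strand of a ruled variety over a curve, under explicit
conditions on the minimal slope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $L$ be a line bundle on a projective variety $X$ of
dimension $n$, with $h^0(X,L)=r+1\geq 1$. The section ring
$R=\oplus_{\ell\geq 0}H^0(X,L^{\ell})$ is a graded module over
$S=\mathrm{Sym}\,H^0(X,L)$. Its syzygies are recorded by the Koszul
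cohomology groups
\[
K_{p,q}(X,L)=\mathrm{Tor}^S_p(R,\C)_{p+q}.
\]
The groups $K_{p,1}$ with $p\geq 1$ form the linear strand. It
consists of the quadrics containing the image of $X$ and their
successive linear relations. Property $N_p$ asks how long the
resolution coincides with this strand. M. Green and
R. Lazarsfeld \cite{GL} also asked where the strand ends.

\begin{definition}
Let $\ell(X,L)$ be the largest $p\geq 1$ with $K_{p,1}(X,L)\neq 0$,
or zero if there is none. The colength of the linear strand is
\[
c(X,L)=r-\ell(X,L).
\]
\end{definition}

\noindent {\bf Remark 1.1.} In the terminology of \cite{GL}, the
inequality $c(X,L)>q$ is Property $M_q$. For very ample $L$, Green's
$K_{p,1}$ theorem \cite{Green} gives $c(X,L)\geq n$, with equality
exactly for varieties of minimal degree. \qed\\

For a curve $C$ of genus $g$ both questions have effective answers.
Property $N_p$ holds if $\deg L\geq 2g+1+p$ \cite{Green}. The
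colength equals the gonality of $C$ if
$\deg L\geq 2g+\mathrm{gon}(C)$ \cite{NP}; this is the effective
form of the gonality theorem of L. Ein and R. Lazarsfeld
\cite{ELgon}.

Mukai's conjecture proposed that $K_X+(n+2+p)A$ satisfies Property
$N_p$ for every ample $A$. For very ample $A$ this follows from
\cite{EL93}, and D. Butler \cite{Butler} and E. Park \cite{EPark}
obtained bounds of this kind for ruled varieties over a curve.
F. Caucci and J. Park \cite{CP} have recently disproved the
conjecture in every dimension $n\geq 2$.

Less is known about the colength when $n\geq 2$. For a fixed pair
$(X,A)$, the asymptotic theory of \cite{EL12}, \cite{JPark} and
\cite{JPark2} describes the growth of $c(X,K_X+mA)$. There the
constants, and the range of $m$, depend on $X$ and $A$. Effective
conditions for Property $M_q$, for polarizations built from base
point free line bundles, are studied in \cite{Basu} and
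\cite{Dutta}. Our main result applies to every ample line bundle and
depends only on the dimension.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\geq 2$. Let
$A$ be an ample and $B$ a nef line bundle on $X$, and put
$L=K_X+mA+B$.\\
$(1)$ If $m\geq 2n(n+1)$, then
\[
c(X,L)>n+\frac{1}{n!}\left(\frac{m}{n}-2n-2\right)^{n-1}.
\]
$(2)$ If $n=2$ and $m\geq 4$, then $c(X,L)\geq m-3$.
\end{theorem}

\noindent The exponent $n-1$ cannot be raised for any pair $(X,A)$,
and $(2)$ is an equality for $(\P^2,\O(1))$ when $B=0$ and
$m\geq 5$. A uniform bound is possible because the colength can be
estimated at a single point of $X$, which we are free to take very
general.

\begin{theorem}\label{thm:compare}
Let $L$ be a line bundle on a projective variety $X$ of dimension
$n$. If $L$ generates $s$-jets at one smooth point of $X$, where
$s\geq 1$, then
\[
c(X,L)\geq c(\P^n,\O_{\P^n}(s)).
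\]
\end{theorem}

\noindent Here $X$ may be singular and $L$ may have base points. In
particular, projective space is the extremal case among polarized
manifolds with Seshadri constant at least one at some point
(Corollary \ref{cor:extremal}).

The proof joins two known techniques. The first is the projection of
syzygies of S. Ehbauer \cite{Ehbauer} and M. Aprodu \cite{Aprodu}.
Its toric form, the removal of a vertex from a lattice polygon, is
used by W. Castryck, F. Cools, J. Demeyer and A. Lemmens
\cite{CCDL}. The second is the passage to initial monomials,
familiar from Newton--Okounkov bodies. The initial monomials
generally do not give a flat degeneration of $X$, but the linear
strand does not require one.

For ruled varieties we can compute the colength exactly. Let $\E$ be
a vector bundle of rank $n\geq 2$ on a smooth projective curve $C$
of genus $g$ and gonality $\gamma$. Let $\pi:X=\P_C(\E)\to C$ be the
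projection and $H$ the tautological line bundle.

\begin{theorem}\label{thm:ruled}
Let $L=aH+\pi^*B$ with $a\geq 1$ and $B\in\mathrm{Pic}\,C$. Put
\[
v=\binom{n+a-1}{a},\qquad \mu=\mu^-(\pi_*L),\qquad
u=c(\P^{n-1},\O_{\P^{n-1}}(a)),
\]
and assume that $\mu>3g+\gamma-1$.\\
$(1)$ If $a=1$, then $c(X,L)=n\gamma$.\\
$(2)$ If $a\geq 2$, then
\[
\min\{v\gamma,\ u(\mu-g+1)\}\leq c(X,L)\leq v\gamma .
\]
In particular $c(X,L)=v\gamma$ whenever $u(\mu-g+1)\geq v\gamma$.
\end{theorem}

\noindent Part $(1)$ extends the gonality theorem to vector bundles,
with a slope condition independent of the rank. Its proof uses the
rank one case from \cite{NP}.

These results concern only the end of the linear strand. They do not
provide a corrected form of Mukai's conjecture for Property $N_p$,
even on ruled varieties. Nor do we claim that the leading constant
in Theorem \ref{thm:main}.$(1)$ is optimal.

Section 2 fixes notation and states the results we quote. Section 3
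contains the proofs of Theorems \ref{thm:compare} and
\ref{thm:main}, and Section 4 that of Theorem \ref{thm:ruled}.
Section 5 discusses optimality.

\section{Notation and Preliminaries}

\subsection{Notations} We use the following conventions.
\begin{enumerate}
\item[$1.$] Varieties are reduced and irreducible, and the ground
field is $\C$.
\item[$2.$] $\P(V)$ and $\P_C(\E)$ parametrize quotients of rank
one.
\item[$3.$] $L$ generates $s$-jets at $x$ if
$H^0(X,L)\to L\otimes\O_X/\mathfrak m_x^{s+1}$ is surjective.
\item[$4.$] For a globally generated vector bundle $\F$, we write
$M_\F$ for the kernel of $H^0(\F)\otimes\O\to\F$.
\end{enumerate}

\subsection{The linear strand of a space of quadrics}
Let $V$ be a vector space of dimension $r+1$ and $Q\subset S^2V$ a
subspace. For $p\geq 1$, let $Z_p(Q)$ be the kernel of the Koszul
map
\[
\wedge^pV\otimes V\longrightarrow \wedge^{p-1}V\otimes (S^2V/Q).
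\]
It contains $\wedge^{p+1}V$, and we put
$K_p(Q)=Z_p(Q)/\wedge^{p+1}V$.

Suppose that $V$ is a subspace of a $\C$-algebra which is a domain.
The homogeneous relations among the elements of $V$ define a
nondegenerate variety $Y_V\subset\P(V)$. Let $Q_V\subset S^2V$ be
the space of quadratic relations. We define $c(V)$ as in Definition
1.1, using the groups $K_p(Q_V)$. Note that $Q_W=Q_V\cap S^2W$ for a
subspace $W\subset V$. If $V=H^0(X,L)$, regarded inside the function
field by a trivialization of $L$, then $K_p(Q_V)=K_{p,1}(X,L)$ and
$c(V)=c(X,L)$.

\begin{lemma}\label{lem:semicont}
Let $\mathcal V$ be a vector bundle on a smooth connected curve $T$,
and let $\mathcal Q\subset S^2\mathcal V$ be a subbundle. Assume
that $K_p(\mathcal Q_t)\neq 0$ for general $t$. Then $K_p(Q)\neq 0$
for every point $0\in T$ and every subspace $Q$ with
$\mathcal Q_0\subset Q\subset S^2\mathcal V_0$.
\end{lemma}

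\begin{proof}
The spaces $Z_p(\mathcal Q_t)$ are the fibrewise kernels of a map of
vector bundles, so their dimension is upper semicontinuous. The
dimension of $\wedge^{p+1}\mathcal V_t$ is constant, and
$Z_p(\mathcal Q_0)\subset Z_p(Q)$.
\end{proof}

\subsection{Koszul cohomology}
Let $L$ be globally generated and $V=H^0(X,L)$. The sequence
$0\to\wedge^{p+1}M_L\to\wedge^{p+1}V\otimes\O_X\to
\wedge^pM_L\otimes L\to 0$ gives
\begin{equation}\label{eq:kernel}
K_{p,1}(X,L)=\ker\bigl(H^1(X,\wedge^{p+1}M_L)\to
\wedge^{p+1}V\otimes H^1(X,\O_X)\bigr).
\end{equation}
We shall quote the following three theorems.

\begin{theorem}[M. Green and R. Lazarsfeld, Appendix to
\cite{Green}]\label{thm:GL}
Let $L=L_1+L_2$ on a smooth projective variety $X$, with
$h^0(L_1),h^0(L_2)\geq 2$. Then $K_{p,1}(X,L)\neq 0$ for
$p=h^0(L_1)+h^0(L_2)-3$. Consequently
\[
c(X,L)\leq h^0(L)-h^0(L_2)-h^0(L_1)+2\leq h^0(L)-h^0(L_2).
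\]
\end{theorem}

\begin{theorem}[J. Park, Theorem 1.2 in \cite{JPark}]\label{thm:JP}
Let $2\leq q\leq n+1$, $s\geq 1$ and $s+b\geq 0$. Then the Koszul
cohomology of the module $\oplus_\ell H^0(\P^n,\O(b+\ell s))$
satisfies
\[
K_{p,q}(\P^n,\O(b);\O(s))=0\quad\mbox{for}\quad
0\leq p\leq\frac{s^{q-1}+bs^{q-2}}{n!}.
\]
\end{theorem}

\begin{theorem}[W. Niu and J. Park, \cite{NP}]\label{thm:NP}
Let $C$ be a smooth projective curve of genus $g$ and gonality
$\gamma$. If $\deg L\geq 2g+\gamma$, then $c(C,L)=\gamma$.
\end{theorem}

\noindent The last theorem is stated in \cite{NP} for $g\geq 2$. For
$g\leq 1$ it is the classical description of the syzygies of
rational and elliptic normal curves.

\subsection{Seshadri constants}
For a nef line bundle $A$, the Seshadri constant $\varepsilon(A;x)$
is the infimum of $(A\cdot\Gamma)/\mathrm{mult}_x\Gamma$ over the
curves $\Gamma$ through $x$. If $B$ is nef, then
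$\varepsilon(mA+B;x)\geq m\,\varepsilon(A;x)$.

\begin{theorem}\label{thm:sesh}
Let $A$ be an ample line bundle on a smooth projective variety $X$
of dimension $n$.\\
$(1)$ {\rm (J.-P. Demailly; see \cite[\S 5.1]{PAG})} If
$\varepsilon(A;x)>n+s$, then $K_X+A$ generates $s$-jets at $x$.\\
$(2)$ {\rm (\cite{EKL})} $\varepsilon(A;x)\geq 1/n$ at a very
general point $x$.\\
$(3)$ {\rm (\cite{ELsesh})} If $n=2$, then $\varepsilon(A;x)\geq 1$
at a very general point $x$.
\end{theorem}

\subsection{The slope of vector bundles over a curve}
Let $\mu^-(\F)$ be the least slope of a nonzero quotient of a vector
bundle $\F$ on a curve of genus $g$. The following facts can be
found in \cite{Butler}.

\begin{lemma}\label{lem:slope}
$(1)$ $\mu^-(\F\otimes\G)=\mu^-(\F)+\mu^-(\G)$,
$\mu^-(S^k\F)=k\mu^-(\F)$ and $\mu^-(\wedge^k\F)\geq k\mu^-(\F)$.\\
$(2)$ If $\mu^-(\F)>0$, then $H^0(\F^\vee)=0$ and
$H^1(K_C\otimes\F)=0$.\\
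$(3)$ If $\mu^-(\F)>2g$, then $\F$ is globally generated and
\[
\mu^-(M_\F)\geq-\frac{\mu^-(\F)}{\mu^-(\F)-g}.
\]
\end{lemma}

\section{Veronese Embedding and the Linear Strand}

\noindent We first show that inner projection does not increase the
colength. It is important that the centre may be any point of the
variety, including a singular one.

\begin{lemma}\label{lem:projection}
Let $V$ be as in $\S 2.2$, with $\dim V\geq 2$. For $y\in Y_V$, let
$V_y\subset V$ be the hyperplane of linear forms vanishing at $y$.
Then $c(V)\geq c(V_y)$.
\end{lemma}

\begin{proof}
Put $p=r-c(V)$. If $p\leq 1$, then $c(V_y)\leq r-1\leq c(V)$. So we
assume that $p\geq 2$, and we must prove that
$K_{p-1}(Q_{V_y})\neq 0$.

Regard an element of $\wedge^pV\otimes V$ as a multilinear form
$\alpha(\lambda_1,\ldots,\lambda_p;\lambda)$ on $V^\vee$ which is
alternating in its first $p$ arguments. Let
$\widehat Y\subset V^\vee$ be the affine cone over $Y_V$. Then
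$\alpha\in Z_p(Q_V)$ if and only if
\begin{equation}\label{eq:cycle}
\alpha(\lambda_1,\ldots,\lambda_{p-1},\lambda;\lambda)=0
\quad\mbox{for all }\lambda_i\in V^\vee
\mbox{ and }\lambda\in\widehat Y .
\end{equation}
Its class in $K_p(Q_V)$ is zero exactly when $\alpha$ is alternating
in all $p+1$ arguments.

Choose $\alpha\in Z_p(Q_V)$ with nonzero class. For a nonzero
$\eta\in\widehat Y$, let $\alpha_\eta$ be the form obtained by
setting $\lambda_1=\eta$. It vanishes whenever one of its arguments
equals $\eta$: for the last argument this is \eqref{eq:cycle}, and
for the others it follows from alternation. Hence
$\alpha_\eta\in\wedge^{p-1}V_{[\eta]}\otimes V_{[\eta]}$. By
\eqref{eq:cycle} again, $\alpha_\eta\in Z_{p-1}(Q_{V_{[\eta]}})$.

The set of $\eta\in V^\vee$ for which $\alpha(\eta,\ldots)$ is
alternating is a linear subspace. If it were all of $V^\vee$, then
$\alpha$ would be alternating in the arguments $1,\ldots,p$ and also
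in the arguments $2,\ldots,p+1$. Since $p\geq 2$, it would be
alternating in all of them, contrary to its choice. As $Y_V$ is
irreducible and nondegenerate, it follows that
$K_{p-1}(Q_V\cap S^2V_z)\neq 0$ for general $z\in Y_V$.

Take a map $t\mapsto z_t$ from a smooth curve to $Y_V$ such that
$z_0=y$ and $z_t$ has this property for general $t$. The spaces
$Q_V\cap S^2V_{z_t}$, for general $t$, extend to a subbundle of the
bundle with fibres $S^2V_{z_t}$. Its fibre at $0$ is contained in
$Q_V\cap S^2V_y=Q_{V_y}$. Lemma \ref{lem:semicont} now gives
$K_{p-1}(Q_{V_y})\neq 0$.
\end{proof}

For a finite set $\Gamma\subset\N^n$, let
$V_\Gamma\subset\C[z_1,\ldots,z_n]$ be the span of the monomials
$z^e$ with $e\in\Gamma$. Put
$\Delta_s=\{e\in\N^n : |e|\leq s\}$, so that
$c(V_{\Delta_s})=c(\P^n,\O(s))$.

\begin{lemma}\label{lem:prune}
If $\Gamma\supset\Delta_s$, then $c(V_\Gamma)\geq c(V_{\Delta_s})$.
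\end{lemma}

\begin{proof}
Suppose that $\Gamma\neq\Delta_s$. The function $|e|$ attains its
maximum on the convex hull of $\Gamma$ at some vertex $e_0$, and
$e_0\notin\Delta_s$. Choose an integral linear form $w$ whose
minimum on $\Gamma$ is attained only at $e_0$. As $t\to 0$, the
points $(t^{w(e)})_{e\in\Gamma}$ of $Y_{V_\Gamma}$ converge to the
coordinate point $y$ indexed by $e_0$. So $y\in Y_{V_\Gamma}$, and
$(V_\Gamma)_y=V_{\Gamma\setminus\{e_0\}}$. Lemma
\ref{lem:projection} gives
$c(V_\Gamma)\geq c(V_{\Gamma\setminus\{e_0\}})$, and we conclude by
induction on the size of $\Gamma$.
\end{proof}

Order $\N^n$ first by total degree and then lexicographically. The
initial exponent of a nonzero power series is the smallest exponent
occurring in it.

\begin{lemma}\label{lem:initial}
Let $V\subset\C[[z_1,\ldots,z_n]]$ be a nonzero subspace of finite
dimension, and let $\Gamma$ be the set of initial exponents of its
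nonzero elements. Then $c(V)\geq c(V_\Gamma)$.
\end{lemma}

\begin{proof}
By Gaussian elimination, $V$ has a basis $\{f_e\}_{e\in\Gamma}$ with
$f_e=z^e+(\mbox{larger terms})$. In particular
$\dim V=\dim V_\Gamma$. Let $D$ be the largest degree in $\Gamma$,
fix $N>(D+1)^n$, and give $z_i$ the weight $w_i=N+(D+1)^{n-i}$. Then
$z^e$ is the unique term of least weight in $f_e$. Therefore
\[
f_{e,t}=t^{-w\cdot e}f_e(t^{w_1}z_1,\ldots,t^{w_n}z_n)
\]
lies in $\C[t][[z_1,\ldots,z_n]]$, and $f_{e,0}=z^e$.

For $t\neq 0$, let $\mathcal Q_t\subset S^2(\C^\Gamma)$ be the space
of quadratic relations among the $f_{e,t}$. It is obtained from
$Q_V$ by a diagonal change of basis. These spaces extend to a
subbundle $\mathcal Q$ over the affine line. A local section of
$\mathcal Q$ is a relation among the $f_{e,t}$ for $t\neq 0$.
Comparing the coefficients of each monomial in $z$, we see that it
remains a relation at $t=0$. Thus
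$\mathcal Q_0\subset Q_{V_\Gamma}$. By Lemma \ref{lem:semicont},
$K_p(Q_V)\neq 0$ implies $K_p(Q_{V_\Gamma})\neq 0$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{thm:compare}.} Let $x$ be the
given point. Local coordinates and a trivialization of $L$ at $x$
embed $V=H^0(X,L)$ in $\C[[z_1,\ldots,z_n]]$. Since $L$ generates
$s$-jets, each $z^e$ with $|e|\leq s$ is congruent to an element of
$V$ modulo $\mathfrak m_x^{s+1}$. Hence the set $\Gamma$ of initial
exponents contains $\Delta_s$. Lemmas \ref{lem:initial} and
\ref{lem:prune} give
\[
c(X,L)\geq c(V_\Gamma)\geq c(V_{\Delta_s})=c(\P^n,\O(s)).
\]
This is the assertion. \qed

\begin{corollary}\label{cor:extremal}
Let $A$ be ample and $B$ nef on a smooth projective variety $X$ of
dimension $n$. If $\varepsilon(A;x)\geq 1$ at some point $x$, then
for all $m\geq n+2$,
\[
c(X,K_X+mA+B)\geq c(\P^n,K_{\P^n}\otimes\O(m)).
\]
\end{corollary}

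\begin{proof}
By Theorem \ref{thm:sesh}.$(1)$, $K_X+mA+B$ generates
$(m-n-1)$-jets at $x$. Apply Theorem \ref{thm:compare}.
\end{proof}

\noindent {\bf Remark 3.1.} The hypothesis holds when $n=2$, and
when $A$ is base point free. Ein and Lazarsfeld conjectured that it
always holds; see \cite[\S 5.2]{PAG}. \qed\\

It remains to insert the known estimates for Veronese embeddings.

\begin{proposition}\label{prop:veronese}
$(1)$ If $n\geq 2$ and $s\geq n+1$, then
\[
c(\P^n,\O(s))>n+\frac{s^{n-2}(s-n-1)}{n!}.
\]
$(2)$ $c(\P^2,\O(s))\geq s$ for all $s\geq 1$.
\end{proposition}

\begin{proof}
$(1)$ By Green's duality theorem \cite[(2.c.6)]{Green},
\[
K_{p,1}(\P^n,\O(s))^\vee\cong K_{r-n-p,\,n}(\P^n,\O(-n-1);\O(s)).
\]
By Theorem \ref{thm:JP}, the right side vanishes if
$r-n-p\leq s^{n-2}(s-n-1)/n!$.\\
$(2)$ Put $M=M_{\O(s)}$. By \eqref{eq:kernel} and Serre duality,
$K_{p,1}(\P^2,\O(s))$ is dual to
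$H^1(\P^2,\wedge^{r-p-1}M\otimes\O(s-3))$. The bundle $M$ is
$1$-regular, so $\wedge^kM$ is $k$-regular \cite[\S 1.8]{PAG}. The
group therefore vanishes when $s-3\geq r-p-2$, that is, when
$r-p\leq s-1$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{thm:main}.} Let $x\in X$ be a
very general point.\\
$(1)$ Put $s=\lceil m/n\rceil-n-1$. By Theorem \ref{thm:sesh}.$(2)$,
\[
\varepsilon(mA+B;x)\geq m/n>n+s,
\]
so $L$ generates $s$-jets at $x$. Moreover
$s\geq s-n-1\geq m/n-2n-2\geq 0$. The claim follows from Theorem
\ref{thm:compare} and Proposition \ref{prop:veronese}.$(1)$.\\
$(2)$ By Theorem \ref{thm:sesh}.$(3)$ we may apply Corollary
\ref{cor:extremal}. With Proposition \ref{prop:veronese}.$(2)$, it
gives $c(X,L)\geq c(\P^2,\O(m-3))\geq m-3$. \qed

\section{The Linear Strand of Ruled Varieties over a Curve}

\noindent We keep the notation and the assumption
$\mu>3g+\gamma-1$ of Theorem \ref{thm:ruled}, and put $\F=\pi_*L$
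and $V=H^0(C,\F)$. Thus $\F$ has rank $v$ and is globally generated.
As in \cite{Butler} and \cite{EPark}, we use the exact sequence
\begin{equation}\label{eq:basic}
0\to\pi^*M_\F\to M_L\to\K\to 0,\qquad \K=\ker(\pi^*\F\to L).
\end{equation}
It splits locally over $C$. Hence $R^k\pi_*\wedge^{p+1}M_L$ has a
filtration with quotients
\begin{equation}\label{eq:pieces}
\wedge^{p-i}M_\F\otimes R^k\pi_*\wedge^{i+1}\K,
\qquad -1\leq i\leq p .
\end{equation}
For $i\geq 0$ we have $\pi_*\wedge^{i+1}\K=0$, and
$\cS_i=R^1\pi_*\wedge^{i+1}\K$ is a vector bundle with fibre
$K_{i,1}(\P^{n-1},\O(a))$. Also $R^1\pi_*\O_X=0$. Define
\[
T_p(\F)=\mathrm{coker}\bigl(\wedge^{p+1}V^\vee\otimes H^0(K_C)\to
H^0(\wedge^{p+1}M_\F^\vee\otimes K_C)\bigr).
\]

\begin{lemma}\label{lem:reduce}
Let $p\geq 1$. If $H^0(C,\wedge^{p-i}M_\F\otimes\cS_i)=0$ for all
$i$, then $K_{p,1}(X,L)\cong T_p(\F)^\vee$.
\end{lemma}

\begin{proof}
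By \eqref{eq:pieces}, $\pi_*\wedge^{p+1}M_L=\wedge^{p+1}M_\F$ and
$H^0(C,R^1\pi_*\wedge^{p+1}M_L)=0$. The Leray spectral sequence gives
$H^1(X,\wedge^{p+1}M_L)=H^1(C,\wedge^{p+1}M_\F)$. Now use
\eqref{eq:kernel} and Serre duality on $C$.
\end{proof}

\noindent For a globally generated line bundle $N$ on $C$, the same
formula $K_{p,1}(C,N)\cong T_p(N)^\vee$ follows directly from
\eqref{eq:kernel}.

\subsection{Ruled Scrolls}
When $a=1$ all the $\cS_i$ vanish, so only $T_p(\F)$ matters. The
next result is valid for every $a$.

\begin{proposition}\label{prop:scroll}
If $r-p<v\gamma$, then $T_p(\F)=0$.
\end{proposition}

\begin{proof}
\underline{\textit{Step 1.}}\quad We reduce to a direct sum of line
bundles. Put $e=2g+\gamma$. If $N$ is a line bundle of degree $e$,
then
\[
\chi(\F\otimes N^{-1})\geq v(\mu-e+1-g)>0 .
\]
So $\F$ has a line subbundle of degree at least $e$. The quotient
again has minimal slope at least $\mu$. Continuing, we obtain a
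filtration of $\F$ whose quotients $L_1,\ldots,L_v$ are line bundles
of degree at least $e$. In particular $r+1\geq v(\gamma+1)$, so that
$p\geq 1$.

There is a family $\F_t$ over the affine line with $\F_t\cong\F$ for
$t\neq 0$ and $\F_0=\oplus L_k$. All $H^1(\F_t)$ vanish, so the
spaces $H^0(\F_t)$ form a vector bundle. A limit of quadrics
containing $\P_C(\F_t)$ contains $\P_C(\F_0)$. By Lemma
\ref{lem:semicont}, and Lemma \ref{lem:reduce} for scrolls, it is
enough to prove that $T_p(\F_0)=0$.\\

\noindent\underline{\textit{Step 2.}}\quad Put $V_k=H^0(L_k)$,
$h_k=\dim V_k$ and $M_k=M_{L_k}$. The bundle
$\wedge^{p+1}M_{\F_0}^\vee$ is the direct sum of the bundles
$\G_1\otimes\cdots\otimes\G_v$, where
\[
\G_k=\wedge^{h_k-j_k}M_k^\vee\cong\wedge^{j_k-1}M_k\otimes L_k,
\qquad 1\leq j_k\leq h_k,\qquad \sum_k j_k=r-p .
\]
Under the identification
$\wedge^{h_k-j_k}V_k^\vee\cong\wedge^{j_k}V_k$, the natural map to
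$\G_k$ is the surjection in
\begin{equation}\label{eq:G}
0\to\wedge^{j_k}M_k\to\wedge^{j_k}V_k\otimes\O_C\to\G_k\to 0 .
\end{equation}
Fix $(j_1,\ldots,j_v)$ and renumber so that
$j_1\leq\cdots\leq j_v$. Then $j_1+\cdots+j_k<k\gamma$ for every
$k$. It suffices to show that each of the maps
\[
\phi_k:\ H^0(K_C\otimes\G_1\otimes\cdots\otimes\G_{k-1})\otimes
\wedge^{j_k}V_k\to H^0(K_C\otimes\G_1\otimes\cdots\otimes\G_k)
\]
is surjective.

The cokernel of $\phi_1$ is dual to $K_{h_1-1-j_1,1}(C,L_1)$. Since
$j_1<\gamma$, it vanishes by Theorem \ref{thm:NP}.

Let $k\geq 2$. The bundle
$\mathcal H=\G_1\otimes\cdots\otimes\G_{k-1}\otimes\wedge^{j_k}M_k$
is the tensor product of $L_1,\ldots,L_{k-1}$ and of exterior powers
of $M_1,\ldots,M_k$. The exponents of these exterior powers add up to
\[
j_1+\cdots+j_k-(k-1)\leq k(\gamma-1).
\]
By Lemma \ref{lem:slope}, each $M_i$ has minimal slope at least
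$-e/(g+\gamma)$. Therefore
\[
\mu^-(\mathcal H)\geq
e\left(k-1-\frac{k(\gamma-1)}{g+\gamma}\right)>0,
\]
because $k\leq 2(k-1)$ and $\gamma\leq g+1$. So
$H^1(K_C\otimes\mathcal H)=0$, and \eqref{eq:G} shows that $\phi_k$
is surjective.
\end{proof}

\subsection{Arbitrary Cases}
For $a\geq 2$ we must also control the syzygies of the fibres.

\begin{lemma}\label{lem:fibre}
Let $a\geq 2$. If $r-p<u(\mu-g+1)$, then
$H^0(C,\wedge^{p-i}M_\F\otimes\cS_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that the bundle is nonzero. Then $w=v-1-i$ satisfies
$w\geq u$, by the definition of $u$. We first show that
\begin{equation}\label{eq:Si}
\mu^-(\cS_i^\vee\otimes\det\F)\geq w\mu .
\end{equation}
The bundle $\K$ has rank $v-1$ and determinant
$\pi^*\det\F\otimes L^{-1}$. So relative duality gives
\[
\cS_i^\vee\otimes\det\F\cong
R^{n-2}\pi_*(\wedge^{w-1}\K\otimes L\otimes\omega_{X/C}).
\]
Tensor the resolution
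\[
0\to\wedge^{w-1}\K\otimes L\to\wedge^{w-1}\pi^*\F\otimes L\to
\wedge^{w-2}\pi^*\F\otimes L^2\to\cdots
\]
with $\omega_{X/C}=-nH+\pi^*\det\E$. For $t\geq 1$ the bundle
$L^t\otimes\omega_{X/C}$ has no higher direct images. Hence
$\cS_i^\vee\otimes\det\F$ is a subquotient of
\[
\wedge^{w-n+1}\F\otimes S^{(n-1)a-n}\E\otimes\det\E\otimes B^{n-1}.
\]
Apart from the common twist by $B^w$, this subquotient is induced by
a subquotient of $GL_n$-representations. It is therefore a direct
summand. Since $\deg\E\geq n\mu^-(\E)$ and
$\mu=a\mu^-(\E)+\deg B$, Lemma \ref{lem:slope}.$(1)$ yields
\eqref{eq:Si}.

The bundle $M_\F$ has rank $r+1-v$ and determinant $(\det\F)^{-1}$.
So the dual of $\wedge^{p-i}M_\F\otimes\cS_i$ is
$\wedge^{r-p-w}M_\F\otimes\cS_i^\vee\otimes\det\F$. By Lemma
\ref{lem:slope} and \eqref{eq:Si}, its minimal slope is at least
\[
w\mu-(r-p-w)\frac{\mu}{\mu-g}
=\frac{\mu}{\mu-g}\bigl(w(\mu-g+1)-(r-p)\bigr)>0 .
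\]
The vanishing follows from Lemma \ref{lem:slope}.$(2)$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{thm:ruled}.} The lower bounds
follow from Lemma \ref{lem:reduce}, Proposition \ref{prop:scroll}
and, when $a\geq 2$, Lemma \ref{lem:fibre}.

For the upper bound, let $\xi$ be a line bundle of degree $\gamma$
on $C$ with $h^0(\xi)\geq 2$. Then
\[
h^0(X,L-\pi^*\xi)=h^0(C,\F\otimes\xi^{-1})\geq r+1-v\gamma\geq 2 .
\]
Theorem \ref{thm:GL} with $L_1=\pi^*\xi$ gives
$c(X,L)\leq v\gamma$. \qed

\begin{corollary}\label{cor:surface}
Let $X$ be a ruled surface and $L=aH+\pi^*B$ with $a\geq 2$. If
$\mu>3g+\gamma-1$ and $\mu\geq g-1+(a+1)\gamma$, then
$c(X,L)=(a+1)\gamma$.
\end{corollary}

\begin{proof}
Here $v=a+1$, and $u=1$ because the fibres are rational normal
curves.
\end{proof}

\section{Optimality of the Bounds}

\noindent We first consider Theorem \ref{thm:main}.

\begin{proposition}
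$(1)$ For every smooth projective variety $X$ of dimension $n$ and
every ample line bundle $A$, one has $c(X,K_X+mA)=O(m^{n-1})$ as
$m\to\infty$.\\
$(2)$ For $m\geq n+3$,
\[
c(\P^n,K_{\P^n}\otimes\O(m))\leq\binom{m-2}{n-1}-n+1 .
\]
In particular, equality holds in Theorem \ref{thm:main}.$(2)$ for
$(\P^2,\O(1))$, $B=0$ and every $m\geq 5$.
\end{proposition}

\begin{proof}
$(1)$ Fix $k$ with $h^0(kA)\geq 2$. For large $m$, Theorem
\ref{thm:GL} gives
\[
c(X,K_X+mA)\leq h^0(K_X+mA)-h^0(K_X+(m-k)A).
\]
The right side is a polynomial in $m$ of degree $n-1$.\\
$(2)$ Put $s=m-n-1\geq 2$, and apply Theorem \ref{thm:GL} with
$L_1=\O(1)$ and $L_2=\O(s-1)$. For $n=2$ the resulting bound is
$m-3$.
\end{proof}

Both terms of the minimum in Theorem \ref{thm:ruled}.$(2)$ are also
needed.\\

\noindent {\bf Example 5.1.} Let $X=C\times\P^1$ and
$L=B\boxtimes\O_{\P^1}(a)$, where $a\geq 2$ and
$b=\deg B>3g+\gamma-1$. Then $\mu=b$, $v=a+1$ and $u=1$. Theorem
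\ref{thm:GL}, applied to the pencil $X\to\P^1$, gives
$c(X,L)\leq h^0(B)=b-g+1$. Together with Theorem \ref{thm:ruled},
this shows that
\[
c(X,L)=\min\{(a+1)\gamma,\ b-g+1\}.
\]
So for every curve $C$ and all large $a$, the second hypothesis of
Corollary \ref{cor:surface} cannot be lowered by one. \qed

\end{document}
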